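# Gaussian Database Alignment and Gaussian Planted Matching, One Cycle or Path at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Cullina and Kiyavash bounded the number of errors made by three estimators for Gaussian database alignment and Gaussian planted matching, and proved a converse for planted matching. We give a short proof of these results. Each alternating cycle or path in the error is treated separately. Those whose true pairs score poorly are controlled by Jensen's inequality, and the rest by a geometric series. The dependence between database scores enters only through a Gaussian kernel in two variables. The resulting bounds hold for every feature covariance, so the low per-feature correlation condition of the original proof is not needed. The converse follows by revealing all true pairs except those whose weight lies in a short interval.

## 1 Introduction

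Records about the same people are often held in separate anonymized collections. If the records of each person are correlated, that correlation may be enough to link them. This is useful when merging data and is a threat to privacy. Database alignment asks how much correlation is needed, and how many records remain mismatched at a given level of correlation.

Cullina, Mittal and Kiyavash [2] studied exact alignment over finite alphabets. For Gaussian features, Dai, Cullina and Kiyavash found the exact and almost-exact thresholds [3], and then an elliptic boundary for the number of errors [4]. Kunisky and Niles-Weed [5] analyzed maximum likelihood for isotropic features in several regimes of dimension. More recent work treats the region below the almost-exact threshold [6] and the alignment of several databases [7].

Planted matching [8] replaces the dependent scores of pairs of records by independent edge weights. Its recovery thresholds in sparse and exponential models were determined in [9, 10].

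Our subject is the paper [1] of Dai, Cullina and Kiyavash, which covers both Gaussian problems and allows sets of unequal size. Its achievability proof estimates determinants for cycles and paths of arbitrary length. It counts whole misalignments and argues separately for each part of the boundary. For databases, the curved boundaries of two of the estimators require all per-feature correlations to vanish. Its converse covers the observation space with partial matchings and optimizes the resulting sum in two ways. We reprove all four theorems of [1], using none of its lemmas. One explicit proposition gives every achievability boundary, and one change of measure gives the converse.

Several ingredients are borrowed.

- Splitting errors according to whether the true pairs score typically, and counting the matchings near an estimate, are taken from [1].
- Union bounds over augmenting cycles appear in [5, 9], and trace bounds for cycles appear in [2].
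- The maximum row bound is a form of Gallager's random coding bound [11].
- Wang and Hu [7] use a similar sum-of-square-roots parametrization. They also prove a converse by hiding a rare subpopulation and revealing everything else.

The simplification comes from applying the typicality split to single components, and from the inequality in Lemma 6(c).

## 2 Model

### 2.1 Notation

The rows are $1,\dots,n$ and the columns are $1,\dots,N$, where $N=n+s$. The unknown matching $M$ is an injection from rows to columns. Put

$$L=\log n,\qquad \alpha=\frac{\log s}{L},\qquad \nu=\max\{\alpha,1\},$$

with $\alpha=-\infty$ if $s=0$. Thus $N\le 2n^\nu$. In asymptotic statements $n\to\infty$, the exponent $\beta>0$ is fixed, and $\alpha$ is bounded above. We write $\varphi$ for the standard normal density.

### 2.2 Correlated Gaussian Databases

Row $u$ carries a feature vector $A_u$, and column $v$ carries $B_v$. The pairs $(A_u,B_{M(u)})$ are i.i.d. with a known Gaussian law. Unmatched columns carry independent features with the same marginal law. The score of a pair is

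$$G_{uv}=\log\Lambda(A_u,B_v),\qquad \Lambda(a,b)=\frac{f_{AB}(a,b)}{f_A(a)f_B(b)}.$$

The signal strength $\zeta\in(0,\infty)$ is the mutual information of a true pair.

### 2.3 Planted Matching on Gaussian Bigraph

We observe independent weights $W_{uv}\sim\mathcal N(\mu\mathbf 1\{v=M(u)\},1)$. Here $G_{uv}=\mu W_{uv}-\mu^2/2$ and $\zeta=\mu^2/2$.

In either model, let $\mathbb Q$ be the law under which no pair is matched. The observation has density $\exp\sum_u G_{u,M(u)}$ with respect to $\mathbb Q$.

### 2.4 Algorithms

- **Maximum likelihood estimation** maximizes $\sum_uG_{u,\hat M(u)}$ over injections $\hat M$.
- **Maximum row estimation** assigns each row to its highest-scoring column.
- **Threshold testing** accepts the pairs whose score reaches a threshold chosen from the known parameters.

For the first two estimators, an error is a misassigned row. For the third, it is an accepted false pair or a rejected true pair. The expected numbers of errors are $E_{\rm ML}$, $E_{\rm R}$ and $E_{\rm T}$. Alignment is *exact* if the expectation is $o(1)$, and *almost exact* if it is $o(n)$.

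## 3 Results

### 3.1 Achievability

The next two theorems hold in both models, with no condition on the feature covariance. The first is Theorem 3.1 of [1]. The second combines Theorems 3.2 and 3.3 of [1].

**Theorem 1 (Exact and almost-exact alignment).** Alignment is exact if $\zeta\ge cL+\omega(1)$, with $c$ as follows.

| | $s=0$ | $1\le s=o(n)$ | $s=\Omega(n)$ |
|---|---|---|---|
| Threshold | $(1+\sqrt2)^2$ | $(1+\sqrt2)^2$ | $(1+\sqrt{1+\alpha})^2$ |
| Maximum row | $4$ | $4$ | $(1+\sqrt\alpha)^2$ |
| Maximum likelihood | $2$ | $2(1+\alpha)$ | $(1+\sqrt\alpha)^2$ |

All three estimators achieve almost-exact alignment if $\zeta\ge\nu L+\omega(\sqrt L)$.

**Theorem 2 (Expected number of errors).** Each condition below implies at most $n^{1-\beta+o(1)}$ errors in expectation.

| Estimator | $\zeta$ at least | Range of $\beta$ | Boundary |
|---|---|---|---|
| Threshold | $(\sqrt{\nu+\beta}+\sqrt\beta)^2L$ | $\beta>0$ | parabolic |
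| Maximum row | $(\sqrt\nu+\sqrt\beta)^2L$ | $\beta\le\nu$ | parabolic |
| Maximum row | $2(\nu+\beta)L$ | $\beta>\nu$ | linear |
| ML | $(1+2\sqrt{\beta(1-\beta)})L$ | $\beta\le\min\{1-\alpha,\frac12\}$ | elliptic |
| ML | $(\sqrt\alpha+\sqrt\beta)^2L$ | $1-\alpha<\beta\le\alpha$ | parabolic |
| ML, $s=0$ | $2L+2\log\frac{1+\sqrt5}2$ | $\frac12<\beta\le1$ | vertical |
| ML, $s\ge1$ | $2L+2\log\frac{3+\sqrt5}2$ | $\frac12<\beta\le1-\alpha$ | vertical |
| ML, $s=0$ | $(1+\beta)L$ | $\beta>1$ | linear |
| ML, $s\ge1$ | $2(\alpha+\beta)L$ | $\beta>\max\{\alpha,1-\alpha\}$ | linear |

If $\alpha$ varies with $n$, the inequality $\beta>1-\alpha$ in the last line is understood to hold with a fixed margin.

In [1], the vertical constant for $s=0$ is printed as $2\log\frac{\sqrt5-1}2$, which is negative. The derivation there needs $ne^{-\zeta/2}\le\frac{\sqrt5-1}2$, which is the condition in our table. We therefore treat the printed sign as a misprint and prove the corrected statement. Footnotes in [1] also give leading constants for the error bounds, and we recover these in Appendix F.

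Both theorems follow from the next proposition, which holds for every $n$.

**Proposition 3.** Let $0<x\le y$ satisfy $x+y=\sqrt\zeta$, and put

$$q=ne^{-x^2-y^2},\qquad \varepsilon=ne^{-\zeta/2}.$$

Then

$$E_{\rm T}\le ne^{-x^2}+nNe^{-y^2}\qquad\text{with threshold }y^2-x^2,\tag{1}$$

$$E_{\rm R}\le\min\{ne^{-x^2}+Nq,\ N\varepsilon\},\tag{2}$$

$$E_{\rm ML}\le ne^{-x^2}+\frac{sq+2n^2e^{-\zeta}}{(1-q)^2}\qquad\text{if }q<1,\tag{3}$$

$$E_{\rm ML}\le\frac{\varepsilon^2}{1-\varepsilon}+\frac{s\varepsilon}{(1-\varepsilon)^2}\qquad\text{if }\varepsilon<1.\tag{4}$$

Appendix A deduces the theorems from the proposition, and Appendices C–E prove the proposition.

### 3.2 Converse results

The following is Theorem 3.4 of [1].

**Theorem 4.** Consider planted matching with $M$ uniformly distributed. Under each of the following conditions, every estimator makes more than $n^{1-\beta}$ errors with probability $1-o(1)$.

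1. $0<\beta\le\frac12$ and $\zeta\le(1+2\sqrt{\beta(1-\beta)})L-\omega(\log L)$.
2. $0<\beta\le1$, $s\ge1$ and $\zeta\le(\sqrt\alpha+\sqrt\beta)^2L-\omega(\log L)$.
3. $\frac12\le\beta\le1$ and $\zeta\le2L-\omega(\log L)$.

The proof is in Appendix B.

### 3.3 Interpretation and intuition behind results

In planted matching, about $ne^{-x^2}$ true scores fall below the level $y^2-x^2$. A false score reaches that level with probability about $e^{-y^2}$. Allowing $n^{1-\beta}$ errors sets $x^2=\beta L$.

Under maximum likelihood, the columns available to a misassigned row are the $s$ unmatched ones and those released by other misassigned rows. There are about $n^\gamma$ of them, where

$$\gamma=\max\{\alpha,1-\beta\}.$$

This sets $y^2=\gamma L$. The elliptic and parabolic boundaries are thus two cases of one condition, $\sqrt{\zeta/L}=\sqrt\beta+\sqrt\gamma$.

## 4 Open questions and future work

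Our bounds show that concentrating the mutual information in a few features cannot worsen the achievability guarantees. The bounds need not be tight in low dimension, where [5] gives smaller error exponents. We do not determine the optimal exponent for a general covariance. Nor do we settle the monotonicity in dimension conjectured in [1].

## A Achievability proofs

When $s=\Omega(n)$ we have $\nu=\alpha+O(1/L)$. We may therefore replace $\alpha$ by $\nu$ in the last column of Theorem 1.

### A.1 Threshold testing

Take $x=(\zeta-\nu L)/(2\sqrt\zeta)$, so that $y^2-x^2=\nu L$. Then (1) gives $E_{\rm T}\le3ne^{-x^2}$.

As a function of $\sqrt\zeta$, the quantity $x$ has slope at least $1/2$. It equals $\sqrt{\beta L}$ on the stated boundary, which proves Theorem 2 for this estimator.

An excess of $\omega(\sqrt L)$ in $\zeta$ over the boundary for $\beta=0$ gives $x\to\infty$. An excess of $\omega(1)$ over the boundary for $\beta=1$ gives $x^2\ge L+\omega(1)$. These are the two claims of Theorem 1.

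### A.2 Maximum row estimation

The linear boundary follows from $N\varepsilon\le2n^{\nu+1}e^{-\zeta/2}$.

For the other claims, take $x=\min\{\sqrt\zeta-\sqrt{\nu L},\ \sqrt\zeta/2\}$. Then $y^2\ge\nu L$, so $Nq\le2ne^{-x^2}$ and (2) gives $E_{\rm R}\le3ne^{-x^2}$. Again $x$ has slope at least $1/2$. It equals $\sqrt{\beta L}$ on the parabolic boundary for $0\le\beta\le\nu$. Both theorems follow as in A.1.

### A.3 Maximum likelihood estimation

**Exact and almost-exact alignment.** With the choice of $x$ in A.2, we have $q\le e^{-x^2}$ and $n^2e^{-\zeta}\le Nq$. So (3) gives $E_{\rm ML}=O(ne^{-x^2})$ when $x\ge1$. This proves almost-exact alignment and the last column of Theorem 1. In the first two columns $(s+1)\varepsilon\to0$, and (4) applies.

**Linear and vertical boundaries.** On the linear boundaries $\varepsilon\to0$, with $\varepsilon^2\le n^{1-\beta}$ if $s=0$ and $s\varepsilon\le n^{1-\beta}$ if $s\ge1$. So (4) is at most $(1+o(1))n^{1-\beta}$. On the vertical boundaries, (4) is at most $1$ if $s=0$ and at most $s+\frac14$ if $s\ge1$. Both values are at most $\frac54n^{1-\beta}$.

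**Elliptic and parabolic boundaries.** In both cases $\beta\le\gamma$ and $\zeta\ge(\sqrt\beta+\sqrt\gamma)^2L$. For $0<h\le1/2$, take $x=\sqrt{\beta L}-h$, so that $y\ge\sqrt{\gamma L}+h$. Then $q\le n^{1-\beta-\gamma}e^{-2h^2}$ and $\zeta\ge(1+2\beta)L$. Hence

$$ne^{-x^2}\le n^{1-\beta}e^{2h\sqrt{\beta L}},\qquad 1-q\ge h^2,\qquad sq\le n^{1-\beta},\qquad n^2e^{-\zeta}\le n^{1-2\beta}.\tag{5}$$

With $h=L^{-1/2}$, the bound (3) is $O(n^{1-\beta}L^2)$. ∎

## B Converse proof for planted matching

It suffices to prove the conclusion when

$$\gamma\ge1/9\qquad\text{and}\qquad\zeta\le(\sqrt\beta+\sqrt\gamma)^2L-\omega(\log L).$$

This covers condition 1, whose case $\beta=1/2$ covers condition 3. It also covers condition 2 unless $\gamma<1/9$. In that case $\beta>1/2$ and $(\sqrt\alpha+\sqrt\beta)^2<16/9$, so condition 3 applies.

Define $x,y>0$ by

$$x^2=\beta L-3\log L,\qquad y^2=\gamma L-\log L.$$

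Then $\zeta\le(x+y)^2$ for large $n$. An estimator can lower $\mu$ by adding independent noise and rescaling. We may therefore assume $\mu=\sqrt2(x+y)=\Theta(\sqrt L)$.

Put $t=\sqrt2\,y$ and $J=[t,t+1/\mu]$. Call row $u$ *hidden* if $W_{u,M(u)}\in J$. Rows are hidden independently of each other and of $M$. Since $J$ lies to the left of $\mu$, each row is hidden with probability

$$a\ge\varphi(t-\mu)/\mu=\Omega(n^{-\beta}L^{5/2}).$$

By Chebyshev's inequality, the number $k$ of hidden rows is at least $n^{1-\beta}L^2$ with probability $1-o(1)$. When this holds, $k+s\ge n^\gamma$.

Condition on such a set of hidden rows and on the true partners of all other rows. The matching of the hidden rows is then uniform over

$$\binom{k+s}{k}k!\ \ge\ \Big(\frac{k+s}{e}\Big)^k\ \ge\ \Big(\frac{n^\gamma}{e}\Big)^k$$

candidates. A hidden true weight has density $\varphi(w-\mu)\mathbf 1_J(w)/a$. The ratio of this density to $\varphi(w)$ is at most

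$$R=\frac{e\mu}{\varphi(t)}=O\big(n^\gamma/\sqrt L\big).$$

Replacing the hidden true weights by standard normals gives a law for $W$ that is the same for all candidates. Under every candidate, the law of $W$ is at most $R^k$ times this common law.

Any output is within $d=\lfloor n^{1-\beta}\rfloor$ errors of at most $(nN+1)^d$ candidates. Averaging over the candidates, the conditional probability of making at most $d$ errors is at most

$$(nN+1)^d\,(eR/n^\gamma)^k\le\exp\big(O(n^{1-\beta}L)-k\big)=o(1).\qquad∎$$

## C Combinatorial analysis

From now on, relabel the columns so that $M(u)=u$. Fix $x,y$ as in Proposition 3, and put

$$\theta=y/\sqrt\zeta,\qquad\lambda=x/\sqrt\zeta=1-\theta,\qquad\eta=\theta-\lambda\in[0,1).$$

A *component* of size $k$ consists of distinct rows $u_1,\dots,u_k$ and a column $u_0$. It describes moving each row $u_i$ from column $u_i$ to column $u_{i-1}$. It is a *path* if $u_0>n$, and a *cycle* if $u_0=u_k$ and $k\ge2$. There are at most $sn^k$ paths of size $k$. Up to rotation, there are at most $n^k/k$ cycles.

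Write $g_i=G_{u_iu_i}$ and $g_i'=G_{u_iu_{i-1}}$. A component is *improving* if $\sum g_i'\ge\sum g_i$. Given a level $\tau$, it is *light* if $\sum g_i<k\tau$, and *heavy* otherwise.

**Lemma 5.** There is a level $\tau$ for which the following hold.

(a) $\mathbb E\,e^{\lambda(\tau-G_{11})}=e^{-x^2}$.

(b) A component of size $k$ is improving with probability at most $e^{-k\zeta/2}$.

(c) The probability that it is both improving and heavy is at most $(q/n)^k$ for a path, and at most $ke^{-\zeta}(q/n)^{k-2}$ for a cycle.

The lemma is proved in Appendix D.

**Proof of (2), (3) and (4).** Since the maximum likelihood estimate is injective, its misassigned rows split into disjoint components. Undoing any one component leaves an injection, so each component is improving. By (b),

$$E_{\rm ML}\le\sum_{k\ge2}\varepsilon^k+s\sum_{k\ge1}k\varepsilon^k,$$

which is (4).

For a light component, Jensen's inequality gives

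$$k\le\sum_{i=1}^ke^{\lambda(\tau-g_i)}.$$

The components are disjoint, so the light ones together contain at most $\sum_{u=1}^ne^{\lambda(\tau-G_{uu})}$ rows. By (a), this sum has mean $ne^{-x^2}$.

By (c), the expected number of rows in heavy components is at most

$$s\sum_{k\ge1}kq^k+n^2e^{-\zeta}\sum_{k\ge2}kq^{k-2}\le\frac{sq+2n^2e^{-\zeta}}{(1-q)^2}.$$

This proves (3).

Maximum row estimation fails on row $u$ only if $G_{uv}\ge G_{uu}$ for some $v\ne u$. The pair $(G_{uu},G_{uv})$ has the same law as the scores of a path of size one. By (b), the failure probability is at most $Ne^{-\zeta/2}$. By (a), Markov's inequality and (c), it is also at most $e^{-x^2}+Nq/n$. This proves (2). ∎

## D Concentration inequalities

Let $m=\mathbb E_{\mathbb Q}\,e^{\theta G_{11}}$. By the change of measure, $m=\mathbb E\,e^{-\lambda G_{11}}$ as well. For databases, define the symmetric kernel

$$T_\theta(b,b')=\mathbb E_A\big[\Lambda(A,b)^\theta\Lambda(A,b')^\theta\big],$$

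viewed as an operator on $L^2(f_B)$. For planted matching the columns have no features, and $T_\theta$ is the scalar $m^2$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm.

**Lemma 6.** In both models:

(a) $m\le e^{-\theta\lambda\zeta}$.

(b) $\|T_{1/2}\|_{\rm HS}^2=e^{-\zeta}$.

(c) $m^\eta\,\|T_\theta\|^\lambda\le e^{-\theta\lambda\zeta}$.

The lemma is proved in Appendix E.

**Proof of (1).** The threshold is $y^2-x^2=\eta\zeta$. By Markov's inequality and Lemma 6(a), a true pair is rejected with probability at most $e^{\lambda\eta\zeta}m\le e^{-x^2}$. A false pair is accepted with probability at most $e^{-\theta\eta\zeta}m\le e^{-y^2}$. Sum these bounds over all pairs. ∎

**Proof of Lemma 5.** Define $\tau$ by $me^{\lambda\tau}=e^{-x^2}$, which is (a). Lemma 6(c) then gives

$$\big(e^{-\eta\tau}\|T_\theta\|\big)^\lambda=e^{\eta x^2}m^\eta\|T_\theta\|^\lambda\le e^{\lambda(\eta\lambda-\theta)\zeta}.$$

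Since $\theta-\eta\lambda=\theta^2+\lambda^2$, this says

$$e^{-\eta\tau}\|T_\theta\|\le q/n.\tag{6}$$

Fix a component and a set $S$ of its indices. Put $\theta_i=\theta$ for $i\in S$ and $\theta_i=1/2$ otherwise. Let

$$Z_S=\sum_i\big(\theta_ig_i'-(1-\theta_i)g_i\big)=\frac12\sum_i(g_i'-g_i)+\frac\eta2\sum_{i\in S}(g_i+g_i').$$

The variables involved have density $e^{\sum g_i}$ with respect to $\mathbb Q$. Changing measure and integrating out the rows gives

$$\mathbb E\,e^{Z_S}=\mathbb E\prod_{i=1}^kT_{\theta_i}(B_{u_{i-1}},B_{u_i}).$$

For a path, the right side is $\langle1,T_{\theta_1}\cdots T_{\theta_k}1\rangle\le\prod_i\|T_{\theta_i}\|$.

For a cycle, suppose that $S$ omits two consecutive indices, say $1$ and $2$. Given $B_{u_1}=b$, the expectation is $\langle f_b,T_{\theta_3}\cdots T_{\theta_k}f_b\rangle$, where $f_b=T_{1/2}(b,\cdot)$. Averaging over $b$ bounds it by $\|T_{1/2}\|_{\rm HS}^2\prod_{i\ge3}\|T_{\theta_i}\|$.

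By Lemma 6(b), in both cases

$$\mathbb E\,e^{Z_S}\le e^{-(k-|S|)\zeta/2}\,\|T_\theta\|^{|S|}.\tag{7}$$

Taking $S=\varnothing$ and applying Markov's inequality proves (b).

If the component is improving and heavy, then $\sum_i(g_i+g_i'-2\tau)\ge0$. For a path, take $S$ to contain all indices. Then $Z_S\ge\eta\tau|S|$.

A cycle has $k$ arcs of $k-2$ consecutive indices, and these cover every index equally often. So $\sum_{i\in S}(g_i+g_i'-2\tau)\ge0$ for at least one such arc $S$. For that arc, again $Z_S\ge\eta\tau|S|$.

By Markov's inequality, (6) and (7), for each of these sets $S$,

$$\Pr\big[Z_S\ge\eta\tau|S|\big]\le e^{-(k-|S|)\zeta/2}(q/n)^{|S|}.$$

This proves (c) for paths. A union bound over the $k$ arcs proves it for cycles. ∎

## E Generating function

**Proof of Lemma 6.** For planted matching $m=e^{-\theta\lambda\zeta}$, and all three statements are equalities.

For databases, pass to canonical correlation coordinates. This leaves the scores unchanged and makes $\Lambda$ a product over independent pairs of standard normal coordinates. The quantities in the lemma are multiplicative over coordinates, and $\zeta$ is additive. It therefore suffices to treat one coordinate, with correlation $\rho$.

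Put $t=\rho^2$ and $\ell(t)=-\log(1-t)=2\zeta$. Then

$$\Lambda(a,b)=(1-t)^{-1/2}\exp\Big(-\frac{t(a^2+b^2)-2\rho ab}{2(1-t)}\Big).$$

**(a)** The precision matrix of the Gaussian integrand $\Lambda(a,b)^\theta\varphi(a)\varphi(b)$ has determinant

$$\frac{(1-\lambda t)^2-\theta^2t}{(1-t)^2}=\frac{1-\lambda^2t}{1-t}.$$

Hence

$$2\log m=-\lambda\ell(t)+\ell(\lambda^2t).\tag{8}$$

By convexity $\ell(\lambda^2t)\le\lambda^2\ell(t)$, which gives (a).

**(b)** The value $T_{1/2}(b,b')$ is the Bhattacharyya coefficient of $\mathcal N(\rho b,1-t)$ and $\mathcal N(\rho b',1-t)$, namely $\exp\big(-\frac{t(b-b')^2}{8(1-t)}\big)$. For independent standard normal $b,b'$, its mean square is $\sqrt{1-t}=e^{-\zeta}$.

**(c)** The operator $T_\theta$ is the square of the operator with kernel $\Lambda^\theta$. Transferred to Lebesgue measure, that kernel is

$$\sqrt{\varphi(a)}\,\Lambda(a,b)^\theta\sqrt{\varphi(b)}=\frac{(1-t)^{-\theta/2}}{\sqrt{2\pi}}\,e^{-c_1(a^2+b^2)/2+c_2ab},$$

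where

$$c_1=\frac{1+\eta t}{2(1-t)},\qquad c_2=\frac{(1+\eta)\rho}{2(1-t)}.$$

Put $p=\sqrt{1-t}$, $w=\sqrt{1-\eta^2t}$ and $c=\sqrt{c_1^2-c_2^2}=\frac{pw}{2(1-t)}$. Completing the square shows that $e^{-ca^2/2}$ is an eigenfunction, with eigenvalue $(1-t)^{-\theta/2}(c_1+c)^{-1/2}$.

By Schur's test, the norm of a symmetric nonnegative kernel is at most the eigenvalue of any positive eigenfunction. Thus $\|T_\theta\|\le(1-t)^\lambda r$, where

$$r=\frac2{1+\eta t+pw}=1+\frac\lambda\theta\cdot\frac{w-p}{w+p}.$$

The second form follows from the identity $(1+\eta t+pw)(w+\eta p)=(1+\eta)(w+p)$. Since $\frac{w-p}{w+p}=\tanh\big(\frac12\log\frac wp\big)\le\frac12\log\frac wp$, we get

$$\log r\le\frac{\lambda}{2(1+\eta)}\big(\ell(t)-\ell(\eta^2t)\big).$$

Combining this with (8) gives

$$2\log\big(m^\eta\|T_\theta\|^\lambda\big)\le-\lambda\ell(t)+\eta\,\ell(\lambda^2t)+\frac{\lambda^2}{1+\eta}\big(\ell(t)-\ell(\eta^2t)\big).$$

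The last two terms sum to

$$\lambda^2\sum_{j\ge1}\frac{t^j}j\Big(\eta\lambda^{2j-2}+\frac{1-\eta^{2j}}{1+\eta}\Big).$$

The bracket equals $1$ for $j=1$. For $j\ge2$ it is at most $\frac\eta4+\frac1{1+\eta}\le1$. The sum is therefore at most $\lambda^2\ell(t)$, and $-\lambda\ell(t)+\lambda^2\ell(t)=-2\theta\lambda\zeta$. ∎

## F Leading constants

This appendix is not needed for Theorems 1, 2 and 4. Beyond $n^{1-\beta+o(1)}$, the footnotes of [1] state three bounds, which we verify for large $n$:

- $n^{1-\beta}$ on the linear and vertical maximum likelihood boundaries;
- $2n^{1-\beta}$ on the linear maximum row boundary, which A.2 already gives;
- $2n^{1-\beta}$ on the curved boundaries for planted matching.

A Gaussian variable $Z$ with negative mean satisfies $\Pr[Z\ge0]\le\frac12\mathbb Ee^Z$. In both models, $\sum(g_i'-g_i)$ is such a variable given the column features, so (4) can be halved. In planted matching $\tau=\eta\zeta$, and the same observation halves (1) and (2). This leaves only the curved maximum likelihood boundaries for planted matching. There we show that $E_{\rm ML}=o(n^{1-\beta})$.

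Use (5) with $h=(\log L)/(8\sqrt{\beta L})$. Heavy cycles contribute $O(n^{1-2\beta}h^{-4})$.

A light component satisfies $k\le\sum_i(1+\lambda(\tau-g_i))_+$. The variable $\lambda(\tau-g_i)\sim\mathcal N(-2x^2,2x^2)$ has density at most $e^{-x^2-z}/(x\sqrt{4\pi})$ at $z$. So light components contribute at most $ne^{-x^2}/x=O(n^{1-\beta}L^{-1/4})$.

On a path of the maximum likelihood estimate, any final segment can be undone. All final partial sums of the differences $g_i'-g_i$ are therefore almost surely positive. Let $\pi_k$ be the probability that a given path of size $k$ has this property. The sums $g_i+g_i'$ are independent of the differences, and $\Pr[\sum(g_i+g_i')\ge2k\tau]\le e^{-k\tau^2/(2\zeta)}$. Heavy paths thus contribute at most

$$s\sum_{k\ge1}k\pi_kz^k,\qquad z=ne^{-\tau^2/(2\zeta)}=qe^{\zeta/2}.$$

Let $D_k$ be a sum of $k$ independent differences. Sparre Andersen's identity [12, §XII.7] states that, as power series,

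$$1+\sum_{k\ge1}\pi_kz^k=\exp\sum_{k\ge1}\Pr[D_k>0]\,\frac{z^k}k.$$

Differentiating gives $\sum_kk\pi_kz^k\le Fe^F$, where $F=\sum_k\Pr[D_k>0]z^k$. Since $D_k\sim\mathcal N(-2k\zeta,4k\zeta)$, the Gaussian tail bound and (5) give

$$F\le\sum_{k\ge1}\frac{q^k}{\sqrt{k\zeta}}=O\Big(\frac q{\sqrt{\zeta(1-q)}}\Big)=O\Big(\frac q{\log L}\Big).$$

Heavy paths therefore contribute $O(sq/\log L)=o(n^{1-\beta})$. ∎
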